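\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}

\def\sG{\mathsf G} \def\sH{\mathsf H} \def\sK{\mathsf K} \def\sL{\mathsf L}
\def\sN{\mathsf N} \def\sS{\mathsf S} \def\sT{\mathsf T} \def\sF{\mathsf F}
\def\mC{\mathbb C} \def\mR{\mathbb R} \def\mZ{\mathbb Z} \def\mP{\mathbb P}
\def\mX{\mathbb X} \def\mY{\mathbb Y}
\def\bA{\mathbf A} \def\bB{\mathbf B}
\def\cD{\mathscr D} \def\cH{\mathscr H}
\def\De{\Delta} \def\la{\lambda} \def\si{\sigma} \def\bd{\boldsymbol\delta}
\def\hG{\hat\sG} \def\tG{\tilde\sG} \def\hT{\hat\sT}
\def\op{^{\mathrm{op}}}
\def\gnr#1{\langle#1\rangle}
\def\hgl{\widehat{\mathrm{GL}}}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\Hom}{Hom}
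\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}

\begin{document}

\title[Linear groups over Euclidean algebras]
{General position and representations\\ of linear groups over Euclidean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bekkert, Drozd and Futorny on the generic unitary
representations of linear groups over algebras derived equivalent to a Euclidean quiver.
A determinant and L\"uroth's theorem take the place of degeneration theory. We also show
that the density assertion of that theorem holds in the reduced dual, but can fail in the
full dual.
\end{abstract}
\maketitle

\section*{Introduction}

For a Lie group $\sG$ that is neither solvable nor reductive, a complete description of the
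unitary dual $\hG$ is often out of reach. Harmonic analysis needs less, namely a subset of
$\hG$ that is \emph{conull} for the Plancherel measure. Such subsets are known for many
\emph{linear groups over algebras}. These are the groups $\gl(P,\bA)=\Aut_\bA P$, with $\bA$ a
finite dimensional algebra and $P$ a finitely generated projective module.

Groups of block triangular matrices were treated by Li Sun Gen (see the account in \cite{bdf}).
Drozd \cite{dr} dealt with all \emph{Dynkinian} algebras, those derived equivalent to the path
algebra of a Dynkin quiver. \emph{Euclidean} algebras are defined in the same way from extended
Dynkin quivers. After Timoshin's work on the smallest cases (see \cite{ti}), Bekkert, Drozd and
Futorny \cite[Theorem~5.2]{bdf} treated all of them. Theirs is the only proof known to us.

We give a simpler one. Put $\sT=\mC^\times$, so that $\hT\simeq\mZ\times\mR$. For a cofinite
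subset $\mX\subseteq\mP^1$, let $\mX^{(m)}$ be the set of $m$-tuples of distinct points of $\mX$,
and let
\[
 \mY_m=(\mX^{(m)}\times\hT^m)/\sS_m ,
\]
where the symmetric group permutes both factors. Thus $\mY_0$ is a point. Duals carry their
Plancherel measure class and manifolds their Lebesgue class. An \emph{isomorphism} of such
spaces is a homeomorphism that preserves the measure classes. The result is the following
(Theorem~\ref{t32}).

\begin{main}
If $\sG$ is a linear group over a complex Euclidean algebra, then $\hG$ has an open conull subset
\[
 \tG\simeq\prod_{i=1}^s\hgl(d_i,\mC)\times\mY_m
\]
for suitable $d_1,\dots,d_s$, $m$ and $\mX$. The closure of $\tG$ contains the reduced dual,
that is, the closed support of the Plancherel measure.
\end{main}

The wording differs from that of \cite{bdf} in two respects. First, $\mY_m$ appears there as
$\mX^{(m)}/\sS_m\times(\mC^\times)^m$, where the torus stands for its dual. The construction
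naturally produces the bundle $\mY_m$, and we deduce the product form in Corollary~\ref{c41}.
Second, $\tG$ is said there to be dense in all of $\hG$. This is true if the isomorphism is
understood modulo null sets (Corollary~\ref{c41}). If it is understood as a homeomorphism, there
is a group for which no choice of $\tG$ is dense (Proposition~\ref{p42}). So this change is
unavoidable.

From \cite{bdf} we keep the induction by Mackey's method and the interpretation of characters as
modules of projective dimension at most one. The difference lies in the main step, which
describes these modules in general position. In \cite{bdf} families of modules are carried
across the derived equivalence. That argument uses derived categories of bimodule categories,
theorems of Riedtmann--Zwara type for bimodules and for complexes, two-sided tilting complexes,
and Kac's theorem on the canonical decomposition. Completion of partial tilting modules and a
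calculation in tubes are then needed to continue the induction.

We use none of these. The derived equivalence is applied only to individual objects, and all the
geometry takes place in vector spaces of characters. A determinant shows that a general
indecomposable has an orbit of codimension at most one, and L\"uroth's theorem then gives the
curve $\mX$. Nondegeneracy of the Euler form shows that the curve appears at most once during the
induction. About quivers we need only the four classical facts listed in Section~\ref{s1}. No
result of \cite{bdf} or \cite{dr} is assumed.

Section~\ref{s1} introduces a class of algebras suited to the induction, Section~\ref{s2}
contains the main step, and Section~\ref{s3} completes the proof. Section~\ref{s4} serves only
to compare the two formulations.

\section{Tilting and the Euler form}\label{s1}

Algebras and modules are finite dimensional over $\mC$, and functors are $\mC$-linear. A
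\emph{brick} is a module $M$ with $\End M=\mC$. We view modules of finite projective dimension as
objects of $\cH^b(\proj\bA)$, the homotopy category of bounded complexes of projective modules.
Its Grothendieck group $K_0(\bA)$ carries the \emph{Euler form}
\[
 \gnr{[M],[N]}=\sum_k(-1)^k\dim\Hom(M,N[k]),\qquad q(x)=\gnr{x,x}.
\]

Fix a Euclidean quiver $\De$ without oriented cycles and put $\bB=\mC\De$. We identify the class
of a $\bB$-module with its dimension vector. We use the following facts.
\begin{itemize}
\item[(Q1)] The indecomposable objects of $\cD^b(\bB)$ are the shifts of indecomposable modules.
For modules $X,Y$ one has $\Hom(X[k],Y[l])=0$ unless $l-k\in\{0,1\}$ \cite[Chapter~I]{hap}.
\item[(Q2)] If $X,Y$ are indecomposable $\bB$-modules and $\ext^1(Y,X)=0$, then each nonzero map
$X\to Y$ is injective or surjective \cite[Lemma~4.1]{hr}.
\item[(Q3)] The form $q$ on $K_0(\bB)$ is non-negative, and its zeros are the multiples of one
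positive vector $\bd$. Hence $\gnr{\bd,x}+\gnr{x,\bd}=0$ for all $x$. A brick $X$ with $q([X])=0$
has class $\bd$.
\item[(Q4)] Among the indecomposable $\bB$-modules of a given class $x$ there are, up to
isomorphism, only finitely many pairs $X\not\simeq Y$ with $\Hom(X,Y)\ne0$.
\end{itemize}
For the last two see \cite[\S3.6]{rin} or \cite{cb}. Indeed, if $q(x)\ne0$, there is at most one
indecomposable of class $x$. If $q(x)=0$, they lie in pairwise orthogonal tubes. Each tube
contains finitely many of them, and at most three tubes contain more than one.

We call $\bA$ a \emph{$\De$-algebra} if there is a fully faithful triangle functor
\[
 F:\cH^b(\proj\bA)\to\cD^b(\bB).
\]
Every Euclidean algebra is a $\De$-algebra for some $\De$. Since $F$ preserves Euler forms, $q$
is non-negative on $K_0(\bA)$. We call $\bA$ \emph{definite} if $q(x)>0$ for all $x\ne0$. The
arguments in the next lemma are standard in tilting theory \cite{hr,hap}.

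\begin{lemma}\label{l11}
Let $\bA$ be a $\De$-algebra.
\begin{enumerate}
\item The indecomposable projective $\bA$-modules $\Pi_i$ are bricks, and can be numbered so that
$\Hom(\Pi_j,\Pi_i)=0$ for $j>i$. The Euler form of $\bA$ is nondegenerate, and $F$ is injective
on $K_0(\bA)$.
\item Let $M$ be a module of projective dimension at most one with $\ext^1(M,M)=0$. Then
$\bA'=(\End M)\op$ is a $\De$-algebra. The group $K_0(\bA')$, with its Euler form, is identified
with the subgroup of $K_0(\bA)$ generated by the direct summands of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose there is a cycle, possibly of length one, of nonzero non-isomorphisms between the
$\Pi_i$. Write $F\Pi_i=X_i[k_i]$. By (Q1) the shifts do not decrease along the cycle, so they are
equal. We obtain a cycle of nonzero non-isomorphisms between indecomposable $\bB$-modules with no
extensions between them. By (Q2) each map is a proper injection or a proper surjection. Both
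kinds occur, by dimension, so somewhere a surjection is followed by an injection. Their composite
is nonzero and is neither injective nor surjective, contrary to (Q2).

This proves the first assertion. It follows that the Euler form has a unitriangular matrix in the
basis $[\Pi_i]$. A form-preserving homomorphism from a nondegenerate lattice is injective.

(2) Let $\add M$ be the category of direct summands of the modules $M^n$. It is equivalent to
$\proj\bA'$. The natural functor $\cH^b(\add M)\to\cD^b(\bA)$ is bijective on morphisms between
one-term complexes, since $\ext^k(M,M)=0$ for $k\ne0$. By induction on the lengths of complexes
and the five lemma, it is fully faithful. Its image lies in $\cH^b(\proj\bA)$, so we can compose
it with $F$. The induced map on $K_0(\bA')$ preserves the form, and so is injective by (1)
applied to $\bA'$.
\end{proof}

\section{Elements in general position}\label{s2}

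In this section $\bA$ is a $\De$-algebra and $S$ is a simple projective $\bA$-module. Each
projective module is taken with a decomposition $P=P_1\oplus P_2$, where $P_1$ is a sum of copies
of $S$ and $P_2$ has no summand $S$. Direct sums are formed componentwise. Note that
$\Hom(P_2,S)=0$. Let $tP_2$ be the sum of all submodules of $P_2$ isomorphic to $S$, and put
\[
 R(P)=\Hom(tP_2,P_1),\qquad \sH(P)=\Aut P_1\times\Aut P_2 .
\]
The connected group $\sH(P)$ acts on the vector space $R(P)$ by
$(\alpha,\beta)w=\alpha w\beta^{-1}$. The word ``general'' refers to a nonempty Zariski open set.

As in \cite[\S1]{bdf}, we attach to $w\in R(P)$ a module $M(w)$. It is defined by the projective
resolution
\begin{equation}\label{e21}
 0\to tP_2\xrightarrow{(w,\,-1)}P_1\oplus P_2\to M(w)\to0 .
\end{equation}
Its class $c(P)=[P]-[tP_2]$ does not depend on $w$. This class determines $P_2$, and then $P_1$,
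up to isomorphism.

Let $v\in R(Q)$. The map $Q_1\to M(v)$ becomes bijective under $\Hom(S,-)$, and the map
$Q_2\to M(v)$ becomes bijective under $\Hom(P_2,-)$. Applying $\Hom(-,M(v))$ to \eqref{e21}, we
therefore get an exact sequence
\begin{multline}\label{e22}
 0\to\Hom(M(w),M(v))\to\Hom(P_1,Q_1)\oplus\Hom(P_2,Q_2)\\
 \xrightarrow{\ \partial_{w,v}\ }\Hom(tP_2,Q_1)\to\ext^1(M(w),M(v))\to0,
\end{multline}
where $\partial_{w,v}(\alpha,\beta)=\alpha w-v\beta$.

Thus homomorphisms are the pairs $(\alpha,\beta)$ with $\alpha w=v\beta$. It follows that two
points of $R(P)$ lie in the same orbit exactly when their modules are isomorphic, that the
stabilizer of $w$ is $\Aut M(w)$, and that direct decompositions of $M(w)$ come from those of
$(P,w)$. The dimensions of the two outer terms of \eqref{e22} are upper semicontinuous in
$(w,v)$. Finally, the image of $\partial_{w,w}$ is the tangent space to the orbit of $w$, so this
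orbit has codimension $\dim\ext^1(M(w),M(w))$.

Call $P$ \emph{elementary} if $M(w)$ is indecomposable for general $w\in R(P)$.

\begin{lemma}\label{l21}
Let $P$ be elementary and $c=c(P)$.
\begin{enumerate}
\item If $q(c)>0$, then $R(P)$ has an open orbit.
\item If $q(c)=0$, then $Fc=\pm\bd$, and this determines $P$ up to isomorphism. There are a
Zariski open set $\Omega\subseteq R(P)$, a cofinite set $\mX\subseteq\mC$ and a regular submersion
$f:\Omega\to\mX$ whose fibres are orbits. It has a $C^\infty$ section $b$. The modules
$B_\la=M(b(\la))$ are bricks, and $\Hom(B_\la,B_\mu)=\ext^1(B_\la,B_\mu)=0$ for $\la\ne\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonempty invariant Zariski open set $\Omega\subseteq R(P)$ on which $M(w)$ is
indecomposable and all orbits have the same codimension $e$. For $w\in\Omega$ write
$FM(w)=X_w[k_w]$. Since $(-1)^{k_w}[X_w]=Fc$, neither $[X_w]$ nor the parity of $k_w$ depends on
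$w$. So if $\Hom(M(w),M(v))\ne0$, then $k_w=k_v$ by (Q1), and $\Hom(X_w,X_v)\ne0$. If
$X_w\simeq X_v$, then the module $M(v)$ is a shift of the module $M(w)$, so they are isomorphic.
Now (Q4) gives:
\begin{itemize}
\item[$(*)$] only finitely many pairs of distinct orbits in $\Omega$ have representatives $w,v$
with $\Hom(M(w),M(v))\ne0$.
\end{itemize}
Fix $w\in\Omega$ and consider
\[
 Z=\{v\in\Omega\mid\Hom(M(w),M(v))\ne0\}.
\]
By $(*)$ this is a finite union of orbits. It contains $w$, so it has codimension $e$. On the
other hand, the dimension of the source of $\partial_{w,v}$ exceeds that of its target by $q(c)$.
If $q(c)>0$, then $Z=\Omega$ and $e=0$, which proves (1).

If $q(c)=0$, then $Z$ is given by the single equation $\det\partial_{w,v}=0$ (a determinant of the
kind introduced by Schofield \cite{sch}). Hence
\[
 1\ge e=\dim\ext^1(M(w),M(w))=\dim\End M(w)\ge1 .
\]
So $e=1$ and $M(w)$ is a brick, and (Q3) gives $Fc=\pm\bd$. By Lemma~\ref{l11}(1) this determines
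$c$ up to sign. The sign is also determined, as $c$ is the class of a nonzero module.

By Rosenlicht's theorem \cite{ros}, we can shrink $\Omega$ so that the orbits are the fibres of a
morphism $f$ onto a variety $\mX$. Since $e=1$, this variety is a curve. It is dominated by a
line in $R(P)$, so it is rational by L\"uroth's theorem. After deleting finitely many points of
$\mX$ and their fibres, we may assume that $\mX\subseteq\mC$, that $f$ is a submersion, and that
no pair as in $(*)$ remains. Then $\Hom$ vanishes between distinct orbits, and so does $\ext^1$
because $q(c)=0$.

The stabilizers consist of scalars, so $f$ is a principal bundle with the connected structure
group $\sH(P)/\mC^\times$. Its base is homotopy equivalent to a graph. Hence it is trivial as a
$C^\infty$ bundle and has a section.
\end{proof}

We write $E$ for the projective module of case (2), if it exists. We remain free to delete
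finitely many points from $\mX$. The next theorem takes the place of \cite[Theorem~4.8]{bdf}. Its
proof begins with the usual argument for the canonical decomposition, cf.\ \cite{kac}.

\begin{theorem}\label{t22}
Let $P\ne0$ be projective and $\sH=\sH(P)$. One can choose a decomposition $P=P^0\oplus E^m$ with
$m\ge0$, an element $w_0\in R(P^0)$ and the set $\mX$ with the following properties. Put
$M_0=M(w_0)$ and
\begin{gather*}
 \si(\la)=w_0\oplus b(\la_1)\oplus\dots\oplus b(\la_m)\qquad(\la\in\mX^{(m)}),\\
 \sL=\Aut M_0\times\sT^m,\qquad \sK=\sL\rtimes\sS_m\subseteq\sH,
\end{gather*}
where $\sT^m$ rescales the copies of $E$ and $\sS_m$ permutes them.
\begin{enumerate}
\item Each $\si(\la)$ has stabilizer $\sL$. The map $\Psi(h,\la)=h\si(\la)$ induces a
diffeomorphism of $\sH\times_\sK\mX^{(m)}$ onto an open conull set $U\subseteq R(P)$.
\item $\bA'=(\End M_0)\op$ is a $\De$-algebra. If $m>0$, then $\bA'$ is definite. If $\bA$ is
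definite, then $m=0$ and $\bA'$ is definite.
\end{enumerate}
\end{theorem}

\begin{proof}
For a decomposition $P=P^1\oplus\dots\oplus P^r$ with nonzero summands, consider
\[
 \Phi:\sH\times\prod_iR(P^i)\to R(P),\qquad
 (h,w_1,\dots,w_r)\mapsto h(w_1\oplus\dots\oplus w_r).
\]
Take $r$ as large as possible with $\Phi$ dominant. Then each $P^i$ is elementary. Indeed, the
decomposable elements of $R(P^i)$ are covered by finitely many such maps with two summands. If
they were dense, one of these maps would be dominant, and we could increase $r$.

By \eqref{e22}, applied to each block, the differential of $\Phi$ at $(1,w_1,\dots,w_r)$ has
cokernel
\[
 \bigoplus_{i\ne j}\ext^1(M(w_i),M(w_j)).
\]
As $\Phi$ is dominant and equivariant, this vanishes for a general tuple $(w_i)$. Choose such a
tuple with $w_i$ in the open orbit whenever $q(c(P^i))>0$. Let $(P^0,w_0)$ be the sum of the
$(P^i,w_i)$ over these indices. Then $\ext^1(M_0,M_0)=0$. The other $m$ summands $P^i$ are
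isomorphic to $E$.

Suppose $m>0$. The set of $v\in R(E)$ with $\ext^1(M(v),M_0)=\ext^1(M_0,M(v))=0$ is invariant,
Zariski open and nonempty. So we can shrink $\mX$ until it contains every $b(\la)$. Then (Q3)
gives
\[
 \dim\Hom(B_\la,M_0)+\dim\Hom(M_0,B_\la)=\gnr{c(E),[M_0]}+\gnr{[M_0],c(E)}=0 .
\]
Hence there are no nonzero maps or extensions between different members of the list
$M_0,B_{\la_1},\dots,B_{\la_m}$.

(1) It follows that $\si(\la)$ has stabilizer $\sL$. If $h\si(\la)=\si(\mu)$, then $\mu$ is a
permutation of $\la$ by the Krull--Schmidt theorem, so $h\in\sK$. Thus $\Psi$ induces an
injective map on $\sH\times_\sK\mX^{(m)}$.

The tangent space to the orbit of $\si(\la)$ contains all off-diagonal blocks of $R(P)$ and the
block $R(P^0)$, since the corresponding groups $\ext^1$ vanish. In each block $R(E)$ it contains
$\ker df$, and the image of $db$ is a complement to this kernel. So $\Psi$ is a submersion, and
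the induced injective map is a diffeomorphism onto an open set $U$.

The set $U$ is the image under $\Phi$ of a nonempty Zariski open set: each $w_i$ lies in the open
orbit or in $\Omega$, and those in $\Omega$ have distinct images under $f$. As $\Phi$ is dominant,
$U$ contains a nonempty Zariski open set and is conull.

(2) By Lemma~\ref{l11}(2), $\bA'$ is a $\De$-algebra and $K_0(\bA')\subseteq K_0(\bA)$. If $\bA$
is definite, then so is $\bA'$, and $E$ does not exist. Now let $m>0$ and let $x\in K_0(\bA')$
satisfy $q(x)=0$. Then $Fx\in\mZ\bd$, so $x$ is a multiple of $[B_\la]$. There are no nonzero maps
or extensions from $B_\la$ to a summand of $M_0$, so $\gnr{x,K_0(\bA')}=0$. The Euler form of
$\bA'$ is nondegenerate, whence $x=0$.
\end{proof}

\section{Representations of linear groups}\label{s3}

Linear algebraic groups over $\mC$ are of type I \cite{di1}. For such a group the Plancherel class
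is the unique class of measures $\mu$ on $\hG$ for which the regular representation is
quasi-equivalent to $\int^\oplus\pi\,d\mu(\pi)$ \cite[\S8.6]{di2}.

We use Mackey's method in the form of Green's imprimitivity theorem (\cite{gr}; see also
\cite[Theorem~6.4]{ec}). Let $\sK$ be a closed subgroup of a locally compact group $\sH$, and let
$Y$ be a locally compact $\sK$-space. Then the crossed products $C_0(Y)\rtimes\sK$ and
$C_0(\sH\times_\sK Y)\rtimes\sH$ are Morita equivalent, and induction from $\sK$ to $\sH$ is a
homeomorphism of their spectra. The computation of the measure below follows Kleppner and Lipsman
\cite{kl}.

\begin{lemma}\label{l31}
In the situation of Theorem~\ref{t22}, let $\sG=\Aut P$ and $\sG'=\Aut M_0$. Then $\hG$ has an
open conull subset isomorphic to $\hG'\times\mY_m$.
\end{lemma}

\begin{proof}
Since $\Hom(P_2,P_1)=0$, we have $\sG=\sH\ltimes\sN$, where $\sN$ is the vector group
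$\Hom(P_1,P_2)=\Hom(P_1,tP_2)$. The pairing
$(w,n)\mapsto\exp(i\operatorname{Re}\operatorname{tr}(wn))$ identifies $\hat\sN$ with $R(P)$ as
an $\sH$-space. So $C^*(\sG)=C_0(R(P))\rtimes\sH$, and the spectrum of the ideal
$C_0(U)\rtimes\sH$ is open in $\hG$. By Theorem~\ref{t22}(1) and Green's theorem, it is
homeomorphic to the spectrum of
\[
 C_0(\mX^{(m)})\rtimes\sK\simeq
 C^*(\sG')\otimes\bigl(C_0(\mX^{(m)}\times\hT^m)\rtimes\sS_m\bigr).
\]
Since $\sS_m$ acts freely, this spectrum is $\hG'\times\mY_m$. The class of a triple
$(\rho,\la,\chi)\in\hG'\times\mX^{(m)}\times\hT^m$ corresponds to
\[
 \pi(\rho,\la,\chi)=\Ind_{\sL\sN}^\sG\bigl(\rho\otimes\chi\otimes\si(\la)\bigr).
\]

The regular representation of $\sG$ is induced from that of $\sN$. As $U$ is conull, it equals
$\int_U^\oplus\Ind_\sN^\sG w\,dw$. Up to equivalence the integrand is constant on orbits, and the
submersion $\Psi$ takes the Lebesgue class to the Lebesgue class. So this integral is
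quasi-equivalent to $\int^\oplus\Ind_\sN^\sG\si(\la)\,d\la$. Next, $\Ind_\sN^{\sL\sN}\si(\la)$ is
the regular representation of $\sL=\sG'\times\sT^m$ tensored with $\si(\la)$. Decomposing it and
inducing in stages, we find that the regular representation of $\sG$ is quasi-equivalent to
\[
 \int^\oplus\pi(\rho,\la,\chi)\,d\mu_{\sG'}(\rho)\,d\la\,d\chi ,
\]
where $\mu_{\sG'}$ is the Plancherel measure of $\sG'$. Hence our open set is conull, and the
homeomorphism preserves the measure classes.
\end{proof}

\begin{theorem}\label{t32}
Let $\bA$ be a $\De$-algebra, for instance a Euclidean algebra, and let $\sG=\gl(P,\bA)$. Then
$\hG$ has an open conull subset
\[
 \tG\simeq\prod_{i=1}^s\hgl(d_i,\mC)\times\mY_m ,
\]
with $m=0$ if $\bA$ is definite. It meets the reduced dual in a dense subset of the latter.
\end{theorem}

\begin{proof}
The last assertion holds for every conull set. For the others we use induction on $\dim\sG$. By
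Lemma~\ref{l11}(2) we may replace $\bA$ with $(\End P)\op$ and assume that $P=\bA$. If $\bA$ is
semisimple or zero, then $\sG$ is a product of full linear groups, and we take $\tG=\hG$.

Otherwise number the $\Pi_i$ as in Lemma~\ref{l11}(1), and take the least $i$ such that
$\Hom(\Pi_i,\Pi_j)\ne0$ for some $j\ne i$. No other $\Pi_k$ has a nonzero map to the brick
$\Pi_i$, so $S=\Pi_i$ is simple. Apply Lemma~\ref{l31} with this $S$. It gives an open conull
subset $\hG'\times\mY_m$ of $\hG$. Here $\sG'$ is a linear group over the $\De$-algebra $\bA'$,
and $\dim\sG'<\dim\sG$ because $\sN\ne0$.

By induction, $\hG'$ has an open conull subset $\prod_i\hgl(d_i,\mC)\times\mY_{m'}$. By
Theorem~\ref{t22}(2), at most one of $m,m'$ is nonzero, and both vanish if $\bA$ is definite.
\end{proof}

This includes the Dynkinian case over $\mC$. Indeed, extend a Dynkin quiver to a Euclidean quiver
$\De$ by adding a source. Its path algebra is then $(\End Q)\op$ for a projective $\bB$-module
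$Q$, so every algebra derived equivalent to it is a definite $\De$-algebra.

\section{Product form and density}\label{s4}

We first recover the shape of the statement in \cite{bdf}.

\begin{corol}\label{c41}
In the situation of Theorem~\ref{t32}, $\hG$ has an open conull subset $V$ isomorphic to
\[
 \prod_{i=1}^s\hgl(d_i,\mC)\times\mX^{(m)}/\sS_m\times\hT^m .
\]
There is also an open conull subset which is dense in $\hG$ and differs from $V$ by a null set.
\end{corol}

\begin{proof}
For the first assertion we may assume $m>0$. Keep those points of $\mY_m$ at which the numbers
$\operatorname{Re}\la_i$ differ from each other and from the real parts of the points of
$\mC\setminus\mX$. They form an open conull set. Ordering the $\la_i$ by their real parts
identifies it with a countably infinite disjoint union of open convex subsets of $\mR^{3m}$. So
it is diffeomorphic to $\mC^m\times\hT^m$. The coefficients of $\prod_i(z-\la_i)$ embed
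$\mX^{(m)}/\sS_m$ in $\mC^m$ as an open conull set, and this gives $V$. For the second assertion,
add to $V$ the complement of the reduced dual, which is open and null.
\end{proof}

Unlike the parametrization in Lemma~\ref{l31}, this one is artificial. The same subset of
$\mY_m$ is diffeomorphic to $\hgl(1,\mC)^{3m}$, so one can even obtain the formula of \cite{bdf}
literally as printed, with $m=0$.

It remains to show that density in $\hG$ cannot be combined with a homeomorphism. Let $\bA$ be a
path algebra of type $\tilde{\mathrm D}_4$. Let $P=\Pi^2\oplus\Pi'$, where $\Pi,\Pi'$ are the
indecomposable projective modules at the two ends of an arrow. Then $\sG=\gl(P,\bA)$ is the
group of block triangular matrices with blocks of sizes $2$ and $1$. Thus
$\sG\simeq\sT\times\sF$, where $\sF=\gl(2,\mC)\ltimes\mC^2$.

\begin{prop}\label{p42}
For this group, no open dense subset of $\hG$ is homeomorphic to
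$\prod_i\hgl(d_i,\mC)\times Y$ with $Y$ a manifold of pure dimension.
\end{prop}

\begin{proof}
We use three known facts. The points of $\hgl(d,\mC)$ are closed \cite[\S15.5]{di2}. This space
is not Hausdorff for $d\ge2$, a special case of \cite{bs}. The complement of the reduced dual of
$\mathrm{SL}(2,\mC)$ is a half-open interval, formed by the complementary series and the trivial
representation \cite{fe}. By the last fact, the complement of the reduced dual of
$\gl(2,\mC)=(\sT\times\mathrm{SL}(2,\mC))/\{\pm1\}$ is homeomorphic to
$\mZ\times\mR\times(0,1]$.

The nontrivial characters of $\mC^2$ form one orbit, with stabilizer $\sT\ltimes\mC$. The
nontrivial characters of $\mC$ form one free $\sT$-orbit. Applying the argument of
Lemma~\ref{l31} twice, we get an open conull point $\pi_0\in\hat\sF$. Its closure is the reduced
dual of $\sF$. The complement $J$ of this closure is nonempty, since $\sF$ is not amenable.

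An irreducible representation of $\sF$ that is nontrivial on $\mC^2$ is induced from a solvable
subgroup, so it lies in the reduced dual. So does any representation lifted from the reduced dual
of $\gl(2,\mC)$, because $\mC^2$ is amenable. Hence $J$ is an open subset of
$\mZ\times\mR\times(0,1]$.

Suppose that $V\subseteq\hG=\hT\times\hat\sF$ is open, dense and of the stated form. If
$(\chi,\pi)\in V$ and $\pi\notin J$, then $(\chi,\pi)$ lies in the closure of $(\chi,\pi_0)$. So
$(\chi,\pi_0)\in V$, and $\pi=\pi_0$ because points of $V$ are closed. Thus $V$ lies in the union
of the disjoint open sets $\hT\times\{\pi_0\}$ and $\hT\times J$, and is Hausdorff. Therefore all
$d_i=1$, and $V$ is a manifold of pure dimension. But $V$ meets both open sets, and their
dimensions are $1$ and $3$. This is a contradiction.
\end{proof}

\end{document}
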